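\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\newcommand{\one}{\mathbf1}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\title[Exact volume criteria for nonlocal inequalities]{Exact volume criteria for nonlocal semilinear inequalities with general nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
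We characterize the volume bounds under which $\phi(-\Delta)u\ge F(u)$ has no positive supersolution on any complete Riemannian manifold or weighted graph. For an arbitrary Bernstein function $\phi$, an arbitrary nondecreasing volume bound, and $F$ uniformly superlinear at zero, one integral test is necessary and sufficient. For $\phi(\lambda)=\lambda^s$ and $F(u)=u^q$, its sufficiency is a recent theorem of Cheng. For fractional Laplacians, we show that this test fails for every convex $F$ that is not uniformly superlinear, and we find the exact test for all convex $F$ under a doubling volume bound. The second test contains a Lorentz norm of $t/F(t)$ and changes form at $s=1/2$. It follows that a convex nonlinearity can have the Liouville property in Euclidean space and lose it on a manifold of at most Euclidean volume growth.
\end{abstract}
\maketitle

\section{Introduction}
How fast must the volume of balls grow before a semilinear inequality can have a positive solution? We consider this question for
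\begin{equation}\label{eq:main}
 \phi(A)u\ge F(u),\qquad u\ge0,
\end{equation}
on a space $X$ of one of two kinds. Either $X$ is a smooth complete connected Riemannian manifold without boundary, $\mu$ is its volume, and $A=-\Delta$; or $X$ is an infinite connected locally finite loopless graph with positive symmetric edge weights $c_{xz}$, and
\[
 \mu(x)=\sum_zc_{xz},\qquad Pu(x)=\frac1{\mu(x)}\sum_zc_{xz}u(z),\qquad A=I-P.
\]
We write $B_R$ for the closed ball about a fixed point $o$ in the geodesic or combinatorial distance $d$, and $V(R)=\mu(B_R)$. The function $\phi$ is a nonzero Bernstein function with $\phi(0)=0$. Examples are $\lambda$, $\lambda^s$, $\lambda+\lambda^s$, $(1+\lambda)^s-1$, and $\log(1+\lambda^s)$, where $0<s<1$. Throughout, $F:[0,\infty)\to[0,\infty)$ is continuous and nondecreasing, and
\begin{equation}\label{eq:F}
 h(t)=F(t)/t\quad\text{is positive and nondecreasing on }(0,1].
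\end{equation}
This includes every nonnegative convex $F$ that vanishes exactly at zero.

Most of what is known on general spaces concerns $F(u)=u^q$ with $q>1$. For the Laplacian, Grigor'yan and Sun \cite{GS} found the critical power and logarithm of the volume. Grigor'yan, Sun, and Verbitsky \cite{GSV} conjectured that divergence of $\int^\infty R^{2q-1}V(R)^{1-q}\,dR$ always implies nonexistence. This was proved on graphs by Gu, Hao, Huang, and Sun \cite{GHHS} and on manifolds by Qin and Sun \cite{QS}. For $A^s$, Gu, Huang, and Sun \cite{GHS} characterized existence under two-sided Gaussian heat-kernel bounds. The closest predecessor of our results is the theorem of Cheng \cite{Cheng}: on every $X$, the condition
\begin{equation}\label{eq:cheng}
 \int^\infty\frac{R^{2sq-1}}{V(R)^{q-1}}\,dR=\infty
\end{equation}
excludes nonzero supersolutions of $A^su\ge u^q$. Its proof uses the extension problem for $A^s$ and $L^q$ duality, and is therefore tied to both powers.

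General nonlinearities are understood in $\mathbb R^D$. For $D>2s$, nonexistence is equivalent to
\begin{equation}\label{eq:euclid}
 \int_0h(\lambda)\lambda^{-D/(D-2s)}\,d\lambda=\infty.
\end{equation}
Alarc\'on, Garc\'ia-Meli\'an, and Quaas \cite{AGQ} obtained this test for $s=1$ in exterior domains, and Jleli and Samet \cite{JS} for $0<s<1$ in the whole space. These results need no monotonicity of $F$, but they rely on a reduction to radial functions.

Call a nondecreasing $v:[1,\infty)\to(0,\infty)$ a \emph{Liouville bound} for \eqref{eq:main} if, on every $X$ with $V(R)\le v(R)$ for all large $R$, every weak or Green integral supersolution is zero almost everywhere. The two solution classes are those of \cite{Cheng}; see Definition~\ref{def:super}. Put
\[
 \psi(R)=\frac1{\phi(R^{-2})},\qquad \gamma(R)=\int_R^\infty\frac{d\psi(r)}{v(r)}.
\]
Either $\gamma\equiv\infty$ or $\gamma$ decreases to zero.

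\begin{maintheorem}\label{thm:A}
Let $\phi$ and $v$ be arbitrary. Suppose that $F$ is uniformly superlinear at zero, in the sense that for some $K>1$,
\begin{equation}\label{eq:SL}
 h(Kt)\ge2h(t)\qquad(0<t\le1/K).
\end{equation}
Then $v$ is a Liouville bound for \eqref{eq:main} if and only if $\gamma\equiv\infty$ or
\begin{equation}\label{eq:testA}
 \int^\infty h\bigl(\sigma\gamma(R)\bigr)\,d\psi(R)=\infty\qquad\text{for every }\sigma>0.
\end{equation}
Otherwise there are a graph and, in each dimension at least two, a manifold, each with $V\le v$ at large radii, that carry a bounded positive function which is a supersolution in both senses.
\end{maintheorem}

\begin{corollary}\label{cor:power}
For $q>1$, the function $v$ is a Liouville bound for $\phi(A)u\ge u^q$ if and only if $\int^\infty(\psi/v)^{q-1}\,d\psi=\infty$.
\end{corollary}

Taking $\phi(\lambda)=\lambda^s$ and $v=V$ recovers both main theorems of \cite{Cheng}. The converse shows that \eqref{eq:cheng} is the exact threshold among all volume bounds, however irregular. Theorem~\ref{thm:A} also covers nonlinearities far from powers. For example, $R^{2s}(\log R)^b$ is a Liouville bound for $A^su\ge e^{-1/u}$ exactly when $b<2$.

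When $\phi(\lambda)=\lambda^s$ and $v(R)=R^D$, condition \eqref{eq:testA} becomes \eqref{eq:euclid}. One might therefore expect that \eqref{eq:SL} can be dropped. In fact a different test takes over. For $0<\lambda<1$, define
\begin{equation}\label{eq:Lambda}
 \Lambda_s(\lambda)=
 \begin{cases}
 \displaystyle\sup_{0<x<\log(1/\lambda)}\frac{x^s}{h(\lambda e^x)},&0<s\le\frac12,\\[10pt]
 \displaystyle\biggl(\int_0^{\log(1/\lambda)}\Bigl(\frac{x^s}{h(\lambda e^x)}\Bigr)^{1/(2s-1)}\frac{dx}x\biggr)^{2s-1},&\frac12<s\le1.
 \end{cases}
\end{equation}
This is a Lorentz norm of $1/h$ on $((\lambda,1),dt/t)$. At $s=1$ it is the Osgood integral $\int_\lambda^1dt/F(t)$.

\begin{maintheorem}\label{thm:B}
Let $\phi(\lambda)=\lambda^s$ with $0<s\le1$, and suppose that $v(2R)\le Cv(R)$ for $R\ge1$. For every $F$ as in \eqref{eq:F}, the function $v$ is a Liouville bound for $A^su\ge F(u)$ if and only if $\gamma\equiv\infty$ or
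\begin{equation}\label{eq:testB}
 \int^\infty\frac{R^{2s-1}}{\Lambda_s(\sigma\gamma(R))}\,dR=\infty\qquad\text{for every }\sigma>0.
\end{equation}
Otherwise there are examples as in Theorem~\ref{thm:A}.
\end{maintheorem}

Only the bound $v$ is assumed to be doubling here; $X$ need not be. For $v(R)=CR^D$ with $D>2s$, the test reads
\begin{equation}\label{eq:poly}
 \int_0\frac{\lambda^{-D/(D-2s)}}{\Lambda_s(\lambda)}\,d\lambda=\infty.
\end{equation}
The next statement shows that Euclidean space is not extremal and that the hypotheses of the two theorems are needed.

\begin{corollary}\label{cor:sharp}
Let $\phi(\lambda)=\lambda^s$ with $0<s\le1$.
\begin{enumerate}
\item For each integer $D\ge2$ with $D>2s$, there is a convex $F$ for which \eqref{eq:main} has no nonzero supersolution in $\mathbb R^D$, but has a positive one on a complete $D$-manifold whose large balls $B_R$ have at most Euclidean volume.
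\item For every $F$ that violates \eqref{eq:SL}, some $v$ satisfies \eqref{eq:testA} and is not a Liouville bound.
\item Theorem~\ref{thm:B} is false without the doubling of $v$.
\end{enumerate}
\end{corollary}

We do not obtain an exact test when \eqref{eq:SL} and doubling both fail.

As in \cite{GHHS,Cheng}, nonexistence comes from an upper and a lower estimate for the Green potential $g$ of a compactly supported source. We bound $\int F(g)$ from above by a form of Kato's inequality \cite{Kato}. For the lower bound, a resolvent decomposition replaces the extension problem. A distance cutoff exceeds its resolvent average by a function with Gaussian tails, and this controls the distribution of $\log g$. For existence, we build radial spaces in which the volume doubles many times over a short distance. The diffusion crosses such a region quickly, which is the origin of $\Lambda_s$.

\section{Operator conventions and the nonlinear mass estimates}\label{sec:upper}
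We use standard facts on subordination from \cite{SSV}. Write
\[
 \phi(\lambda)=b_0\lambda+\int_0^\infty(1-e^{-\lambda r})\,\Pi(dr),
\]
and let $T_r=e^{-rA}$ be the minimal heat semigroup. For $\alpha\ge0$, let $U_\alpha$ be the $\alpha$-potential measure of the associated subordinator; its Laplace transform is $1/(\alpha+\phi)$. On nonnegative functions, with infinite values allowed, set
\[
 G_\alpha=\int_{[0,\infty)}T_r\,U_\alpha(dr),\qquad G=G_0.
\]
These operators are symmetric, commute, improve positivity, and satisfy the resolvent identity. We have $G_\alpha\uparrow G$ as $\alpha\downarrow0$. The operators $\alpha G_\alpha$ are sub-Markov and tend strongly to $I$ in $L^1$ and $L^2$ as $\alpha\to\infty$. Integrals over subsets of $X$ are taken against $\mu$.

A test function is a nonnegative element of $C_c^\infty(X)$ on a manifold, and a nonnegative finitely supported function on a graph. For a test function $\xi$,
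\begin{equation}\label{eq:phillips}
 \phi(A)\xi=b_0A\xi+\int_0^\infty(\xi-T_r\xi)\,\Pi(dr).
\end{equation}
This function lies in $L^1\cap L^\infty$ and is nonpositive off the support of $\xi$.

\begin{definition}\label{def:super}
A nonnegative $u\in L^1_{\rm loc}$ is a \emph{weak supersolution} if $\int u\,\phi(A)\xi\ge\int F(u)\xi$ for all test functions $\xi$. The left side is well defined in $[-\infty,\infty)$, and on a graph the condition is the pointwise inequality \eqref{eq:main}. A nonnegative measurable $u$ is a \emph{Green integral supersolution} if $GF(u)\le u<\infty$ almost everywhere.
\end{definition}

We first reduce both classes to one inequality. Multiplying $F$ by a positive constant affects neither the hypotheses nor the tests in our theorems.

\begin{lemma}\label{lem:resolvent}
Suppose that a nonzero supersolution of either class exists. Then, after multiplying $F$ by a positive constant, there is a function $u$ with $0<u<\infty$ almost everywhere, $\mu\{u\le1\}>0$, and
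\begin{equation}\label{eq:resolvent}
 u\ge G_\alpha\bigl(\alpha u+F(u)\bigr)\qquad(\alpha\ge0).
\end{equation}
\end{lemma}
\begin{proof}
It suffices to obtain \eqref{eq:resolvent} for $\alpha>0$ and some nonzero, almost everywhere finite $u$. The case $\alpha=0$ then follows by monotone convergence, and $u>0$ because $G_\alpha$ improves positivity. Finally, monotonicity of $F$ allows us to replace $(u,F)$ by $(u/a,F/a)$ for a large $a\ge1$.

\smallskip\noindent\textit{Manifold weak supersolutions.}
We use the truncation device of \cite{Cheng}. Let $\Omega\Subset X$ be a smooth domain, with $\Omega=X$ if $X$ is compact, and let $A_\Omega$ be its Dirichlet Laplacian. For $0\le\xi\in C_c^\infty(\Omega)$, put $\varphi=(\alpha+\phi(A_\Omega))^{-1}\xi\ge0$. This function is in the domain of every power of $A_\Omega$, so it is smooth on $\overline\Omega$ and zero on $\partial\Omega$.

Let $\chi$ be smooth and convex, zero near $(-\infty,0]$, with $\chi'\le1$. Then $\chi(\varphi)$ is a test function. By \eqref{eq:phillips}, domination of the killed semigroup, and Jensen's inequality,
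\[
 \phi(A)\chi(\varphi)\le\phi(A_\Omega)\chi(\varphi)\le\chi'(\varphi)(\xi-\alpha\varphi)\quad\text{in }\Omega,
\]
while $\phi(A)\chi(\varphi)\le0$ elsewhere. Hence $\int F(u)\chi(\varphi)+\alpha\int u\chi'(\varphi)\varphi\le\int u\xi$. Let $\chi'\uparrow\one_{(0,\infty)}$ and then $\Omega\uparrow X$. Since $\varphi\uparrow G_\alpha\xi$, symmetry gives \eqref{eq:resolvent}.

\smallskip\noindent\textit{Graph weak supersolutions.}
Taylor expansion of $\phi$ at $1$ gives $\phi(A)=\phi(1)I-\widetilde P$, where $\widetilde P=\sum_{j\ge1}p_jP^j$, $p_j\ge0$, and $\sum p_j=\phi(1)$. Iterate the inequality $(\alpha+\phi(1))u\ge\widetilde Pu+\alpha u+F(u)$ and use $G_\alpha=\sum_{n\ge0}(\alpha+\phi(1))^{-n-1}\widetilde P^n$.

\smallskip\noindent\textit{Green integral supersolutions.}
The function $\widetilde u=GF(u)\le u$ is nonzero, and $\widetilde u=G_\alpha(\alpha\widetilde u+F(u))\ge G_\alpha(\alpha\widetilde u+F(\widetilde u))$.
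\end{proof}

\begin{lemma}\label{lem:upper}
Let $u$ be as in Lemma~\ref{lem:resolvent}. Put $E=\{u\le1\}$ and $I(R)=\int_{E\cap B_R}F(u)<\infty$. Suppose that $m=I(r)>0$, and let $f=F(u)\one_{E\cap B_r}$ and $g=Gf$. Then $g\le1$ and
\begin{equation}\label{eq:upper-local}
 \int_{B_R}F(g)\le2I(R)\qquad(R\ge r).
\end{equation}
If \eqref{eq:SL} holds, then also
\begin{equation}\label{eq:upper-global}
 \int_XF(g)\le C_Km.
\end{equation}
\end{lemma}
\begin{proof}
Let $g_\alpha=G_\alpha f\in L^1$, where $\alpha>0$. Suppose that $\zeta,\nu\ge0$, that $\zeta$ is finite almost everywhere, and that $\zeta\ge G_a(a\zeta+\nu)$ for all $a>0$. We claim that
\begin{equation}\label{eq:kato}
 \int_{\{g_\alpha>\zeta\}}(\alpha g_\alpha+\nu)\le\int_{\{g_\alpha>\zeta\}}f.
\end{equation}
By truncation we may assume $\nu\in L^1$. The resolvent identity shows that $z=g_\alpha-\zeta$ satisfies
\[
 z\le aG_az_++G_a(f-\alpha g_\alpha-\nu).
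\]
Integrate over $\{z>0\}$ and use $\int aG_az_+\le\int z_+<\infty$. Multiplying by $a$ and letting $a\to\infty$ proves \eqref{eq:kato}.

By \eqref{eq:resolvent}, $g\le u$, so $f=0$ on $\{g_\alpha>1\}$. Thus \eqref{eq:kato} with $(\zeta,\nu)=(1,0)$ gives $g_\alpha\le1$, and hence $g\le1$. Since $F(u)\ge h(1)$ off $E$,
\[
 \int_{X\setminus E}F(g)\le h(1)\int_{X\setminus E}g\le\int gF(u)=\int f\,GF(u)\le\int fu\le m.
\]
Together with $F(g)\le F(u)$ on $E$, this proves \eqref{eq:upper-local}.

Condition \eqref{eq:SL} implies, with $\kappa=\log2/\log K$, that
\begin{equation}\label{eq:SL2}
 h(at)\ge\tfrac12a^\kappa h(t)\qquad(0<t\le at\le1).
\end{equation}
Therefore $F(g)\le2^{1-i(1+\kappa)}F(u)$ on $E_i=E\cap\{2^{-i-1}u<g\le2^{-i}u\}$. Apply \eqref{eq:kato} with $(\zeta,\nu)=2^{-i-1}(u,F(u))$ and let $\alpha\downarrow0$. This gives $\int_{E_i}F(u)\le2^{i+1}m$. Summing over $i\ge0$ proves \eqref{eq:upper-global}.
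\end{proof}

The following conventions let us treat the two theorems together.

\smallskip\noindent\textit{Case A.} The hypotheses of Theorem~\ref{thm:A} hold. Put $s=1$, $\phi_0=\phi$, and $H=h$.

\smallskip\noindent\textit{Case B.} The hypotheses of Theorem~\ref{thm:B} hold. Put $\phi_0(\lambda)=\lambda$ and $H=1/\Lambda_s$.

\smallskip
In both cases $\phi=\phi_0^s$, and $H$ is positive and nondecreasing on $(0,1)$. Moreover $\Lambda_s\le C/H$; in Case A this follows from \eqref{eq:SL2}. Directly from \eqref{eq:Lambda},
\begin{equation}\label{eq:Lambda-bounds}
 \frac{c\,x^s}{h(\lambda e^x)}\le\Lambda_s(\lambda)\le\frac{C\log^s(1/\lambda)}{h(\lambda)}\qquad\bigl(0<x\le\log(1/\lambda)\bigr).
\end{equation}
Set $\beta=\min\{1,1/(2s)\}$, and define $\varrho\in[1,\infty]$ by $1/\beta=1+1/\varrho$. Then $\Lambda_s(\lambda)$ is the $L^\varrho(dx/x)$ norm of $x^s/h(\lambda e^x)$ on $(0,\log(1/\lambda))$.

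Let $t_k=4^k$ for $k\in\mathbb Z$. For large $n$, define $R_n$ by $\phi_0(R_n^{-2})=1/t_n$. Then $\psi(R_n)=t_n^s$, and concavity of $\phi_0$ gives $R_{n+1}\ge2R_n$. Put
\[
 v_n=v(R_n),\qquad a_n=t_n^s/v_n,\qquad \gamma_n=\sum_{j\ge n}a_j.
\]
Monotonicity of $v$ gives $c\gamma_{n+2}\le\gamma(R)\le3\gamma_n$ on $[R_n,R_{n+1}]$. Consequently the condition in Theorem~\ref{thm:A} or Theorem~\ref{thm:B} fails exactly when
\begin{equation}\label{eq:series}
 \gamma_n<\infty\quad\text{and}\quad\sum_{n\text{ large}}t_n^sH(\sigma\gamma_n)<\infty\quad\text{for some }\sigma>0.
\end{equation}
This comparison of integrals and series uses only the monotonicity of $v$ and $H$.

\section{A multiscale lower bound for the reaction}\label{sec:lower}
In this section $V(R_n)\le v_n$ for all $n\ge n_0$, and no supersolution is involved. Constants depend only on $s$ and on $K$ in Case A, or on $s$ and the doubling constant in Case B.

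\begin{proposition}\label{prop:lower}
There are constants $\varepsilon,c>0$ with the following property. Let $f\ge0$ be bounded and supported in $B_{R_{n_0}}$, with $m=\int f>0$ and $g=Gf\le1$. Then $\lambda_n=\varepsilon m\gamma_n<1$ for $n>n_0$. If $N\ge n_0+2$ and $\gamma_{N'}<\gamma_N/2$, then
\begin{equation}\label{eq:lower}
 \int_{B_{R_{N'}}}F(g)\ge cm\sum_{n=n_0+2}^Nt_n^sH(\lambda_n).
\end{equation}
\end{proposition}

We keep $f$, $m$, and $g$ fixed until the end of the section. The geometry enters through two linear estimates, one for cutoffs and one for Green energies. Together they give a logarithmic bound at each scale, which we then sum.

\subsection{The resolvent decomposition}
Let $\cA=\phi_0(A)$, $Q(t)=(I+t\cA)^{-1}$, $Q_k=Q(t_k)$, and $w_k=Q_k^2f$. Thus $w_k\ge0$ and $\int w_k\le m$. Operator inequalities below are meant pointwise on nonnegative functions. We have
\[
 Q(t)=\frac1t\int_0^\infty e^{-r/t}e^{-r\cA}\,dr,\qquad G=\frac1{\Gamma(s)}\int_0^\infty r^{s-1}e^{-r\cA}\,dr.
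\]
It follows that $tQ(t)$ increases with $t$ and that $\int_0^\infty t^{s-1}Q(t)^2\,dt=\Gamma(s)\Gamma(2-s)G$. Also $Q(t)G\le CG$, since splitting the integral at $r/2$ gives $\int_0^rt^{-1}e^{-x/t}(r-x)^{s-1}\,dx\le Cr^{s-1}$. Hence
\begin{equation}\label{eq:decomposition}
 \sum_{k\in\mathbb Z}t_k^sw_k\le Cg,\qquad Gw_k\le Cg.
\end{equation}

Let $\eta_R=\min\{1,(2-2d(o,\cdot)/R)_+\}$. This cutoff is $2/R$-Lipschitz, equals one on $B_{R/2}$, and vanishes off $B_R$. The resolvent identity gives
\[
 Q_{k-1}^2-Q_k^2=\tfrac34(I-Q_k)Q_{k-1}(Q_{k-1}+Q_k).
\]
Moreover $Q_{k-1}\le4Q_k$, and $w_k\to f$ in $L^2$ as $k\to-\infty$. If $f$ is supported in $B_{R/2}$, pairing with $\eta_R$ and telescoping therefore yields
\begin{equation}\label{eq:telescope}
 m\le\int_{B_R}w_n+15\sum_{k\le n}\int w_k(\eta_R-Q_k\eta_R)_+.
\end{equation}

\subsection{Cutoff and energy estimates}
The first estimate is related by duality to the gradient bounds of Coulhon and Duong \cite{CD} and Dungey \cite{Dungey}. We prove it directly, because its dependence on $p$ is essential.

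\begin{lemma}\label{lem:cutoff}
For $p\ge2$ and $t,R>0$, with an absolute constant $C$,
\[
 \norm{(\eta_R-Q(t)\eta_R)_+}_p\le C\bigl(pt\phi_0(R^{-2})\bigr)^{1/2}V(R)^{1/p}.
\]
\end{lemma}
\begin{proof}
Write $\eta=\eta_R$, $z=\eta-T_r\eta$, and $y(r)=\int z_+^p$. Then $z_+\le\one_{B_R}$, $y(0+)=0$, and $y'=p\,\cE(\eta-z,z_+^{p-1})$, where $\cE$ is the Dirichlet form of $A$.

\smallskip\noindent\textit{Manifold calculation.}
On $\{z>0\}$, the integrand of this form is
\[
 (p-1)z^{p-2}\langle\nabla\eta-\nabla z,\nabla z\rangle\le\tfrac14(p-1)z^{p-2}|\nabla\eta|^2.
\]

\smallskip\noindent\textit{Graph calculation.}
Let $D$ denote the difference across an edge $\{x,x'\}$. Then $D(z_+^{p-1})=a\,Dz$ with $0\le a\le(p-1)(z_+(x)^{p-2}+z_+(x')^{p-2})$, where $z_+^0$ means $\one_{\{z>0\}}$. Use $(D\eta-Dz)Dz\le(D\eta)^2/4$ and $\sum_{x'}c_{xx'}=\mu(x)$.

\smallskip\noindent\textit{Common conclusion.}
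In both settings,
\[
 y'\le p^2R^{-2}\int_{\{z>0\}}z^{p-2}\le p^2R^{-2}V(R)^{2/p}y^{1-2/p}.
\]
Integrating, and using also $z_+\le\one_{B_R}$, we get $\norm{z_+}_p\le C\bigl(p(1-e^{-r/R^2})\bigr)^{1/2}V(R)^{1/p}$. The operator $Q(t)$ is an average of the $T_r$ under a probability measure with Laplace transform $1/(1+t\phi_0)$. The mean of $1-e^{-r/R^2}$ under this measure is at most $t\phi_0(R^{-2})$. Minkowski's inequality and Cauchy--Schwarz finish the proof.
\end{proof}

The second estimate is a quantitative recurrence test; compare \cite{Okura,ChengRec}. Its proof uses finite propagation in the manner of \cite{CGT,Carne}.

\begin{lemma}\label{lem:energy}
If $n\ge n_0$ and $0\le\nu\in L^2$ is nonzero and supported in $B_{R_n/2}$, then
\[
 \int\nu\,G\nu\ge c\gamma_n\Bigl(\int\nu\Bigr)^2.
\]
\end{lemma}
\begin{proof}
For $R\ge R_n$, we choose a multiplier $\Phi_R$ such that $0\le\Phi_R(\lambda)\le\min\{1,16/(R^2\lambda)\}$ on the spectrum of $A$, and such that $\Phi_R(A)\nu$ is supported in $B_R$ and has integral $\int\nu$.

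On a manifold, take $\Phi_R(\lambda)=(\sin x/x)^2$ with $x=R\sqrt\lambda/4$. This is an average of $\cos(r\sqrt\lambda)$ over $|r|\le R/2$, and $\cos(r\sqrt A)\nu$ is supported in $B_{R/2+|r|}$. Pairing the wave equation with a test function equal to one near $B_R$ shows that the integral of this wave is affine in $r$. Being even, it is constant.

On a graph, put $l=\lfloor R/2\rfloor+1$ and take the Fej\'er polynomial
\[
 \Phi_R(1-\cos x)=\Bigl(\frac{\sin(lx/2)}{l\sin(x/2)}\Bigr)^2.
\]
It has degree $l-1\le R/2$ and equals one at zero, and $P$ preserves integrals.

By Cauchy--Schwarz, $(\int\nu)^2/v_j\le\norm{\Phi_{R_j}(A)\nu}_2^2$ for $j\ge n$. Fix $\lambda>0$ in the spectrum and put $r=\lambda^{-1/2}$. The sequence $\psi(R_j)=t_j^s$ is geometric, $\psi(R)/R^2$ is nonincreasing, and $R_{j+1}\ge2R_j$. Thus
\[
 \sum_{j\ge n}t_j^s\Phi_{R_j}(\lambda)^2\le\sum_{R_j\le r}\psi(R_j)+C\psi(r)\sum_{R_j>r}\frac{r^2}{R_j^2}\le\frac C{\phi(\lambda)}.
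\]
Integrate this against the spectral measure of $\nu$.
\end{proof}

Taking $\nu=f$ and using $g\le1$ gives $m\gamma_{n_0+1}\le C$. Thus $\gamma_n$ is finite, and $\lambda_n<1$ for $n>n_0$ once $\varepsilon$ is small. Next take $\nu=w_k\one_{B_{R_n/2}\cap\{g\le y\}}$. By \eqref{eq:decomposition}, $\int\nu\,G\nu\le Cy\int\nu$, so
\begin{equation}\label{eq:low-level}
 \int_{B_{R_n/2}\cap\{g\le y\}}w_k\le\frac{Cy}{\gamma_n}\qquad(k\in\mathbb Z,\ y>0).
\end{equation}

\subsection{Logarithmic mass and summation}
For $0<\lambda<1$ and a measurable set $S\subset\{g>e\lambda\}$, define
\[
 \cN(\lambda,S)=\frac1m\sum_{k\in\mathbb Z}\int_Sw_k\bigl(t_k\log(g/\lambda)\bigr)^{s\beta}.
\]

\begin{lemma}\label{lem:single}
If $\varepsilon$ is small enough, $n\ge n_0+2$, and $\gamma_{N'}<\gamma_n/2$, then
\[
 t_n^{s\beta}\le C\,\cN\bigl(\lambda_n,B_{R_{N'}}\cap\{g>e\lambda_n\}\bigr).
\]
\end{lemma}
\begin{proof}
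\textit{Choice of the radius.}
Let $j\ge0$ be least with $a_{n+j}\ge2^{-j-2}\gamma_n$. It exists because $\sum_{j\ge0}2^{-j-2}=1/2$, and minimality gives $\gamma_{n+j}\ge\gamma_n/2$. In particular $n+j<N'$. Put
\[
 R=R_{n+j}/2,\qquad W=v_{n+j}\le4\cdot8^jt_n^s/\gamma_n,\qquad S=B_R\cap\{g>e\lambda_n\}.
\]
The source is supported in $B_{R/2}$, so \eqref{eq:telescope} applies.

\smallskip\noindent\textit{Exponential splitting.}
For $k\le n$, let $\delta_k=2^{k-n-j}$ and $e_k=(\eta_R-Q_k\eta_R)_+\le\one_{B_R}$. Since $\phi_0(R^{-2})\le4/t_{n+j}$, Lemma~\ref{lem:cutoff} gives $\norm{e_k}_p\le C\sqrt p\,\delta_kW^{1/p}$. Expanding the exponential, we find an absolute $C_1$ such that $x_k=e_k/(C_1\delta_k)$ satisfies $\int_{B_R}\exp(2x_k^2)\le2W$.

Let $\omega=\omega_0m/W$. Distinguishing whether or not $w_k\ge\omega\exp(x_k^2)$, we obtain
\[
 w_ke_k\le w_k\min\Bigl\{1,C_1\delta_k\sqrt{\log_+(w_k/\omega)}\Bigr\}+C_1\delta_k\omega\exp(2x_k^2)\quad\text{on }B_R.
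\]
Fix an absolute $\omega_0>0$ so small that the last terms contribute at most $m/2$ to \eqref{eq:telescope}. For $\varepsilon\le1$, the bound on $W$ and \eqref{eq:decomposition} give $w_k/\omega\le C\delta_k^{-3}g/\lambda_n$. Since $\delta_k\le2^{k-n}$, it follows that
\begin{equation}\label{eq:split}
 m\le C\sum_{k\le n}2^{(k-n)/2}\int_{B_R}w_k+C\sum_{k\le n}\int_Sw_k\min\Bigl\{1,2^{k-n}\sqrt{\log(g/\lambda_n)}\Bigr\},
\end{equation}
with $C$ independent of $\varepsilon$.

\smallskip\noindent\textit{Absorption.}
Choose a constant $k_0$ so that the terms with $k<n-k_0$ in the first sum contribute at most $m/4$. By \eqref{eq:low-level} at the index $n+j$, we have $\int_{B_R\setminus S}w_k\le C\varepsilon m$. These parts also contribute at most $m/4$ when $\varepsilon$ is small. What remains of the first sum is at most $2^{k_0/2}$ times the second, because the minimum is at least $2^{k-n}$ on $S$. Finally, $2s\beta\le1$, so $\min\{1,x\}\le x^{2s\beta}$. This turns \eqref{eq:split} into the assertion.
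\end{proof}

\begin{lemma}\label{lem:holder}
For $0<\lambda<1$ and $S\subset\{g>e\lambda\}$,
\[
 \cN(\lambda,S)\le C\Bigl(\frac{\Lambda_s(\lambda)}m\int_SF(g)\Bigr)^\beta.
\]
\end{lemma}
\begin{proof}
If $0\le\omega_k\le1$ and $Z=\sum_kt_k^s\omega_k$, then $\sum_kt_k^{s\beta}\omega_k\le CZ^\beta$. Indeed, the terms with $t_k^s\le Z$ are bounded by a geometric series, and the others by $Z^{\beta-1}t_k^s\omega_k$.

Apply this with $\omega_k=m^{-1}\int_{S_i}w_k$, where $S_i=S\cap\{2^i<\log(g/\lambda)\le2^{i+1}\}$ and $i\ge0$. As $g\le1$, only indices with $2^i<\log(1/\lambda)$ occur. By \eqref{eq:decomposition} and the monotonicity of $h$,
\[
 \cN(\lambda,S)\le C\sum_i\Bigl(\frac{2^{is}}m\int_{S_i}g\Bigr)^\beta
 \le C\sum_i\Bigl(\frac{2^{is}}{h(\lambda e^{2^i})}\cdot\frac1m\int_{S_i}F(g)\Bigr)^\beta.
\]
The $\ell^\varrho$ norm of $2^{is}/h(\lambda e^{2^i})$ is at most $C\Lambda_s(\lambda)$, by comparison with $x\in(2^{i-1},2^i)$ in \eqref{eq:Lambda}. H\"older's inequality with $1/\beta=1+1/\varrho$ completes the proof.
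\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Write $H_n=H(\lambda_n)$. For $l<n$,
\begin{equation}\label{eq:gap}
 \log(\lambda_l/\lambda_n)\le C(n-l)+C\log(H_l/H_n).
\end{equation}
In Case A this follows from \eqref{eq:SL2}. In Case B it follows from $\gamma_{n+1}\ge c\gamma_n$, a consequence of doubling.

Call $l\in[n_0+2,N]$ \emph{dominant} if $2^{sl}H_l\ge2^{sn}H_n$ for all $n\in[l,N]$. For any $n$, a maximizer $l$ of $2^{sl}H_l$ over $[n,N]$ is dominant and satisfies $t_n^sH_n\le2^{-s(l-n)}t_l^sH_l$. It is therefore enough to prove \eqref{eq:lower} with the sum restricted to dominant indices. All indices below are dominant.

Let $S_l$ be the set of points of $B_{R_{N'}}$ at which $l$ is the least dominant index with $g>e\lambda_l$, and put $b_l=m^{-1}\int_{S_l}F(g)$. The sets $S_l$ with $l\le n$ partition $B_{R_{N'}}\cap\{g>e\lambda_n\}$. On $S_l$,
\[
 \log(g/\lambda_n)\le\bigl(1+\log(\lambda_l/\lambda_n)\bigr)\log(g/\lambda_l).
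\]
Lemmas~\ref{lem:single} and~\ref{lem:holder}, with $\Lambda_s\le C/H$, now give
\[
 (t_n^sH_n)^\beta\le C\sum_{l\le n}\Bigl(\bigl(1+\log(\lambda_l/\lambda_n)\bigr)^s\frac{H_n}{H_l}\,b_l\Bigr)^\beta
 \le C\sum_{l\le n}\bigl(2^{-s(n-l)/2}b_l\bigr)^\beta.
\]
The last step uses \eqref{eq:gap} and $H_l/H_n\ge2^{s(n-l)}$. Young's convolution inequality in $\ell^{1/\beta}$ yields $\sum t_n^sH_n\le C\sum b_l$, which proves \eqref{eq:lower}.
\end{proof}

\section{Radial spaces with prescribed volume}\label{sec:models}
We turn to the converse. Constants in this section may depend on the space being constructed.

\begin{proposition}\label{prop:existence}
If \eqref{eq:series} holds in Case A or Case B, then the graph and the manifolds described in Theorem~\ref{thm:A} exist. In Case B, the manifolds exist even without the doubling of $v$, provided that $h(0+)=0$.
\end{proposition}

Put $\vartheta(t)=1/\phi(1/t)$. This function increases to infinity, and $\vartheta(t)/t$ is nonincreasing. Hence $\vartheta$ is subadditive and $\vartheta(t)\le(1+t/t')\vartheta(t')$ for all $t,t'>0$.

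A \emph{block} is a triple $\pi=(J_\pi,d_\pi,y_\pi)$, where $J_\pi\subset\mathbb N_0$ is a nonempty finite interval, $d_\pi>0$, and $0<y_\pi\le1$. It describes a region of length at least $d_\pi$ in which the volume passes through the orders $2^j$, $j\in J_\pi$. Write
\[
 j_\pi=\min J_\pi,\qquad \theta_\pi=\vartheta\bigl(d_\pi^2/|J_\pi|\bigr).
\]

\begin{lemma}\label{lem:blocks}
Let $h(0+)=0$. Suppose that a countable family of blocks covers $\mathbb N_0$ and satisfies
\begin{equation}\label{eq:blocks}
 \sum_{y_\pi\le y}\theta_\pi2^{-j_\pi}\le C_0y\quad(y>0),\qquad\sum_\pi\theta_\pi h(y_\pi)<\infty.
\end{equation}
Put $\ell_j=\sup\{d_\pi/|J_\pi|:j\in J_\pi\}$, and assume $\sum_j\ell_j=\infty$. Then in each dimension at least two there is a complete manifold with $V(\ell_0+\dots+\ell_j)\le2^j$ for all $j$ that carries a bounded positive supersolution in both senses. If all $\ell_j\ge1$, there is also such a graph.
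\end{lemma}
\begin{proof}
\textit{The space.}
Each $\ell_j$ is finite, since $\theta_\pi\le C_02^j$ when $j\in J_\pi$. For the graph, first replace $\ell_j$ by $\lceil\ell_j\rceil\le2\ell_j$. Let $r_{-1}=0$ and $r_j=\ell_0+\dots+\ell_j$. The graph is the path $\mathbb N_0$, with $o=0$ and $c_{x-1,x}=2^{j-3}/\ell_j$ for $r_{j-1}<x\le r_j$.

The manifold is rotationally symmetric about $o$, and its spheres have area $V'(r)=2^{j-3}/\ell_j$ on $(r_{j-1},r_j)$. We smooth this step function monotonically on sufficiently short intervals at the points $r_j$, and at $0$, where we make the metric Euclidean. In both settings $c2^j\le V(r_j)\le2^j$.

Let $\tau_k$ be the time at which the process generated by $-A$, started at $o$, reaches radius $r_k$. Its mean is $\int_0^{r_k}V/V'\,dr$ on the manifold and $\sum_{x=1}^{r_k}V(x-1)/c_{x-1,x}$ on the graph. Hence
\[
 \mathbb E\tau_k\le C\sum_{j\le k}\ell_j^2\le C\sum_{j_\pi\le k}d_\pi^2/|J_\pi|.
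\]
The strong Markov property of the subordinator gives $U_0([a,a+t])\le U_0([0,t])$, and the Laplace transform gives $U_0([0,t])\le e\vartheta(t)$. By the properties of $\vartheta$,
\begin{equation}\label{eq:exit}
 \sup_{a\ge0}\mathbb E\,U_0([a,a+\tau_k])\le C\sum_{j_\pi\le k}\theta_\pi.
\end{equation}

\smallskip\noindent\textit{Potentials of balls.}
Let $\cD$ be the class of nonnegative radial nonincreasing functions. Two independent copies of the radial process cannot cross without meeting, and we may join them when they meet. Consequently $\cD$ is preserved by $T_r$, by $G$, and by the semigroup $T_r^{(k)}$ killed at radius $r_k$.

For $k>j$, let $p(r)$ be the value of $T_r^{(k+1)}\one_{B_{r_j}}$ at radius $r_k$. Monotonicity and symmetry give
\[
 V(r_k)p(r)\le\int T_r^{(k+1)}\one_{B_{r_j}}=\int_{B_{r_j}}T_r^{(k+1)}1\le V(r_j)\,\mathbb P(\tau_{k+1}>r).
\]
The maximum of $G\one_{B_{r_j}}$ is its value at $o$. This is the expected $U_0$-measure of the set of times spent in $B_{r_j}$. Split the lifetime into $[0,\tau_{j+1})$ and the intervals $[\tau_k,\tau_{k+1})$, $k>j$. The strong Markov property at $\tau_k$, the bound on $p$, and \eqref{eq:exit} yield
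\begin{equation}\label{eq:ball}
 G\one_{B_{r_j}}\le C\sum_{k\ge j}2^{j-k}\sum_{j_\pi\le k+1}\theta_\pi\le C2^jZ_j,\qquad Z_j=\sum_\pi\theta_\pi2^{-\max\{j,j_\pi\}}.
\end{equation}
Here $Z_0\le C_0$ and $Z_j\downarrow0$. Let $Z$ be the function equal to $Z_0$ on $B_{r_0}$ and to $Z_j$ on $B_{r_j}\setminus B_{r_{j-1}}$ for $j\ge1$.

Let $\cD_\delta$ consist of the $\nu\in\cD$ with $\norm\nu_1\le\delta$ and $\norm\nu_\infty\le\delta$. We claim that
\begin{equation}\label{eq:profile}
 G\nu\le C_2\delta Z\qquad(\nu\in\cD_\delta).
\end{equation}
Outside $B_{r_{j-1}}$, $j\ge1$, we have $G\nu\le V(r_{j-1})^{-1}\int\nu\,G\one_{B_{r_j}}\le C\delta Z_j$. For the bound on $B_{r_0}$, note that \eqref{eq:ball} gives $G\one_B\le CZ_0(1+\mu(B))$ for every ball $B$ about $o$, and integrate over the superlevel sets of $\nu$.

\smallskip\noindent\textit{The nonlinear term.}
For $y>0$, the set $\{Z>2C_0y\}$ is empty or is a ball $B_{r_j}$ with $Z_j>2C_0y$. In the latter case \eqref{eq:blocks} gives $Z_j\le C_0y+2^{-j}\sum_{y_\pi>y}\theta_\pi$, so $2^jZ_j\le2\sum_{y_\pi>y}\theta_\pi$. By \eqref{eq:ball},
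\[
 G\one_{\{Z>2C_0y\}}\le C\sum_{y_\pi>y}\theta_\pi.
\]
For small $\delta$, integrate this over $0<y<1$ against the Stieltjes measure of $y\mapsto h(2C_0C_2\delta y)$. We get
\[
 G\bigl(h(C_2\delta Z)\bigr)\le C\sum_\pi\theta_\pi h(2C_0C_2\delta y_\pi).
\]
The right side tends to zero with $\delta$, by dominated convergence. Fix $\delta$ so that it is at most $1/2$ and $F(C_0C_2\delta)\le\delta/2$. For $\nu\in\cD_\delta$, \eqref{eq:profile} and symmetry then give
\[
 F(G\nu)\le\delta/2,\qquad\int F(G\nu)\le\int\nu\,G\bigl(h(C_2\delta Z)\bigr)\le\delta/2.
\]

Thus the monotone map $\nu\mapsto\frac\delta2\one_{B_{r_0}}+F(G\nu)$ preserves $\cD_\delta$. Its iterates from zero increase to a nonzero fixed point $\nu$. The function $u=G\nu$ is bounded and positive, and $u\ge GF(u)$. For a test function $\xi$,
\[
 \int G_\alpha\nu\;\phi(A)\xi=\int(\nu-\alpha G_\alpha\nu)\xi.
\]
Since $\phi(A)\xi\in L^1$, we may let $\alpha\downarrow0$. This shows that $u$ is also a weak supersolution.
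\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:existence}]
Fix $\sigma$ as in \eqref{eq:series}, consider only large $n$, and put $j_n=\lfloor\log_2v_n\rfloor$. We choose blocks satisfying \eqref{eq:blocks} and
\begin{equation}\label{eq:reach}
 \ell_0+\dots+\ell_{j_n}\ge R_{n+1}.
\end{equation}
Lemma~\ref{lem:blocks} then gives $V(R)\le2^{j_n}\le v(R)$ for $R_n\le R\le R_{n+1}$. We will use the inequality $\sum_{\gamma_n\le y}a_n\le y$, which holds by the definition of $\gamma_n$.

\smallskip\noindent\textit{Blocks in Case A.}
Take $(\{j_n\},R_{n+1},\sigma\gamma_n)$. For this block $\theta_\pi=4t_n$ and $\theta_\pi2^{-j_\pi}\le8a_n$. Thus \eqref{eq:blocks} and \eqref{eq:reach} hold.

\smallskip\noindent\textit{Blocks in Case B.}
Let $x_i=2^{i+1}-2$. For each $i\ge0$ with $x_i<\log(1/(\sigma\gamma_n))$, put
\[
 J_{n,i}=\{j_n-x_i,\dots,j_n-x_i+2^i-1\},\qquad y_{n,i}=\sigma\gamma_ne^{x_i},\qquad z_{n,i}=\frac{2^{is}}{h(y_{n,i})}.
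\]
For fixed $n$ these intervals are disjoint. They lie in $[0,j_n]$, because $\sigma\gamma_n\ge\sigma t_n^s/v_n\ge1/v_n$. Splitting \eqref{eq:Lambda} at the points $x_i$ gives $\Lambda_s(\sigma\gamma_n)\le C\norm{(z_{n,i})_i}_{\ell^\varrho}$.

Choose $d_{n,i}\ge0$ with $\sum_id_{n,i}=R_{n+1}=2^{n+1}$ as follows. If $s>1/2$, take $d_{n,i}$ proportional to $z_{n,i}^\varrho$. If $s\le1/2$, put the whole length on one index maximizing $z_{n,i}$. Use the blocks $(J_{n,i},d_{n,i},y_{n,i})$ with $d_{n,i}>0$. Then \eqref{eq:reach} holds, and $\theta_{n,i}=d_{n,i}^{2s}2^{-is}\le4t_n^s$. Our choice gives
\[
 \sum_i\theta_{n,i}h(y_{n,i})=\sum_i\frac{d_{n,i}^{2s}}{z_{n,i}}=\frac{R_{n+1}^{2s}}{\norm{(z_{n,i})_i}_{\ell^\varrho}}\le Ct_n^sH(\sigma\gamma_n),
\]
which is summable in $n$. Also
\[
 \sum_{y_{n,i}\le y}\theta_{n,i}2^{x_i-j_n}\le C\sum_i2^{x_i}\sum_{\sigma\gamma_n\le ye^{-x_i}}a_n\le Cy\sum_i(2/e)^{x_i}\le Cy.
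\]
This verifies \eqref{eq:blocks} without using doubling.

\smallskip\noindent\textit{Covering all indices.}
Add the blocks $(\{j\},1,2^{-j})$, $j\ge0$, so that all $\ell_j\ge1$. They preserve \eqref{eq:blocks} if $\sum_jh(2^{-j})<\infty$, and this condition also gives $h(0+)=0$. In Case A it follows from \eqref{eq:SL2}. In Case B, doubling gives $\sigma\gamma_n\ge e^{-Cn}$. Then \eqref{eq:series} and \eqref{eq:Lambda-bounds} give $h(e^{-Cn})\le Cn^s4^{-ns}$, and the condition again holds.

For the last assertion of the proposition, add the blocks $(\{j\},2^{-j},2^{-j})$ instead. They have $\theta_\pi=4^{-js}$, so they always preserve \eqref{eq:blocks}.
\end{proof}

\section{Completion of the proofs}\label{sec:completion}
In Case A, one source is enough. In Case B the bound \eqref{eq:upper-global} is unavailable, and we follow the growth of the source mass instead. A mass iteration for the Laplacian and power nonlinearities appears in \cite{QS}.

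\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
By Proposition~\ref{prop:existence}, it remains to derive \eqref{eq:series} from a nonzero supersolution on a space with $V\le v$ at large radii. Take $u$ and $I$ from Lemmas~\ref{lem:resolvent} and~\ref{lem:upper}, and fix a large $n_0$ with $I(R_{n_0})>0$. Proposition~\ref{prop:lower} applies to the sources in Lemma~\ref{lem:upper}. In particular $\gamma_n$ is finite and tends to zero.

\smallskip\noindent\textit{Case A.}
Use the source with $r=R_{n_0}$. Combining \eqref{eq:upper-global} with \eqref{eq:lower} and letting $N\to\infty$ gives \eqref{eq:series} with $\sigma=\varepsilon m$.

\smallskip\noindent\textit{Case B.}
Let $n_{i+1}$ be the least $n\ge n_i+2$ with $\gamma_n<\gamma_{n_i}/2$. Put
\[
 \bar t_i=t_{n_i}^s,\qquad\bar\gamma_i=\gamma_{n_i},\qquad M_i=I(R_{n_i}),\qquad Y_i=M_i\bar\gamma_i.
\]
Then $\bar t_{i+1}\ge16^s\bar t_i$. By doubling, $\delta\bar\gamma_i\le\bar\gamma_{i+1}\le\bar\gamma_i/2$ for some $\delta\in(0,1)$, so $Y_{i+1}\ge\delta Y_i$. Apply Proposition~\ref{prop:lower} and \eqref{eq:upper-local} to the source with $r=R_{n_i}$. They give $Y_i\le1/(\varepsilon\delta)$ and
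\begin{equation}\label{eq:mass}
 \sum_{k=i+1}^l\bar t_kH(\varepsilon M_i\bar\gamma_k)\le C\frac{M_{l+1}}{M_i}\qquad(l>i).
\end{equation}

We first show that $Y_i\to0$. Fix $y>0$. If $i$ is large and $Y_i\ge y$, then \eqref{eq:mass} with $l=i+1$ gives
\[
 M_{i+2}/M_i\ge c\,\bar t_{i+1}H(\varepsilon\delta y)\ge2\delta^{-2}.
\]
Hence $Y_{i+2}\ge2Y_i$. Iteration would contradict the boundedness of $Y_i$, so $Y_i<y$ for all large $i$.

For each integer $a\ge0$, let $\mathcal I_a$ be the set of $i$ with $M_{i+2}\le\delta^{-2}M_i$ and $2^a\le M_i/M_0<2^{a+1}$. If it is nonempty, let $i_0$ be its least element. For $i\in\mathcal I_a$ we have $M_{i_0}\bar\gamma_{i+1}\ge\delta Y_i/2$. Apply \eqref{eq:mass} with initial index $i_0$ and $l=i_1+1$, where $i_1\in\mathcal I_a$ is arbitrary. Its right side is at most $2C\delta^{-2}$, so
\begin{equation}\label{eq:class}
 \sum_{i\in\mathcal I_a}\bar t_iH(\varepsilon\delta Y_i/2)\le C,
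\end{equation}
uniformly in $a$.

Given $j\ge0$, let $i=i(j)$ be the last index with $Y_i\ge M_0\bar\gamma_j$. It exists and satisfies $i\ge j$. By maximality,
\[
 M_0\bar\gamma_j\le Y_i<M_0\bar\gamma_j/\delta,\qquad Y_{i+2}<Y_i.
\]
The first pair of inequalities shows that the map $j\mapsto i(j)$ has bounded multiplicity. The last shows that $i\in\mathcal I_a$ for some $a$. Moreover $2^a\le M_i/M_0\le\delta^{-1-(i-j)}$. If $b>0$ is defined by $\delta^b=16^{-s}$, it follows that $\bar t_j\le\delta^{b(i-j)}\bar t_i\le C2^{-ab}\bar t_i$. With $\sigma_0=\varepsilon\delta M_0/2$, estimate \eqref{eq:class} gives
\[
 \sum_j\bar t_jH(\sigma_0\bar\gamma_j)\le C\sum_{a\ge0}2^{-ab}\sum_{i\in\mathcal I_a}\bar t_iH(\varepsilon\delta Y_i/2)<\infty.
\]
For $n_{j-1}<n\le n_j$ we have $\delta\gamma_n\le\bar\gamma_j$, and the sum of $t_n^s$ over this range is at most $C\bar t_j$. Thus \eqref{eq:series} holds with $\sigma=\delta\sigma_0$.
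\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:power}]
We are in Case A with $h(t)=t^{q-1}$. Since $\gamma_n\le C\sup_{j\ge0}2^{j/(q-1)}a_{n+j}$,
\[
 a_n^{q-1}\le\gamma_n^{q-1}\le C\sum_{j\ge0}2^ja_{n+j}^{q-1}.
\]
Multiplying by $t_n=4^n$ and summing shows that \eqref{eq:series} is equivalent to $\sum t_na_n^{q-1}<\infty$. By monotonicity of $v$, this series converges together with the stated integral.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
\textit{Euclidean volume growth.}
Let $b=2s/(D-2s)$, $y_k=e^{-2^k}$, and
\[
 F(t)=\sum_{k\ge1}ky_k^b\,(t-y_k)_+.
\]
This function is convex, $h(2y_k)\ge ky_k^b/2$, and $h(y_{k-1})\le Cky_k^b$. By \eqref{eq:Lambda-bounds}, $\Lambda_s(y_{k-1}e^{-x})\ge cx^s/(ky_k^b)$ for $x>0$. Hence the interval $[y_k/e,y_{k-1}/e]$ contributes at most
\[
 Ck\Bigl(\frac{y_k}{y_{k-1}}\Bigr)^b\int_1^{1+2^{k-1}}e^{bx}x^{-s}\,dx\le Ck2^{-ks}
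\]
to \eqref{eq:poly}. The integral converges, and Theorem~\ref{thm:B} supplies the manifold.

Suppose that there is a nonzero supersolution in $\mathbb R^D$, and take $u$ from Lemma~\ref{lem:resolvent}. Here $G$ is a Riesz potential. The function $p(R)=\int(R+|x|)^{2s-D}F(u)\,dx$ is therefore finite and continuous, tends to zero, and satisfies $p(R)\ge cR^{2s-D}$ for $R\ge1$. Also $u\ge c_1p(R)$ on $B_R$, so $p(R)\ge cR^{2s}F(c_1p(R))$. Thus $h(c_1p(R))\le CR^{-2s}\le Cp(R)^b$ for large $R$. This gives $h(t)\le Ct^b$ near zero, contrary to the bound on $h(2y_k)$. Part (1) follows.

\smallskip\noindent\textit{Nonlinearities with $h(0+)>0$.}
On hyperbolic three-space, $u=r/\sinh r\le1$ satisfies $Au=u$. Rescale the metric so that $Au=h(1)^{1/s}u$. Minimality of the heat semigroup gives $T_tu\le\exp(-th(1)^{1/s})u$, and hence $GF(u)\le h(1)Gu\le u$. So $v=V$ is not a Liouville bound. Condition \eqref{eq:testA} holds because $h\ge h(0+)$. Since $\log(1/\gamma(R))\le CR$, estimate \eqref{eq:Lambda-bounds} gives $\Lambda_s(\sigma\gamma(R))\le CR^s$, so \eqref{eq:testB} holds as well. This proves (3), and it proves (2) when $h(0+)>0$.

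\smallskip\noindent\textit{Nonlinearities with $h(0+)=0$.}
Use the scales $R_n=2^n$ of Case B. If \eqref{eq:SL} fails, there are $N_k\ge2^k$ and $0<y_k\le e^{-N_k}$ with $h(e^{N_k}y_k)\le2h(e^{-N_k}y_k)$. Let $n_k$ be least with $t_{n_k}^sh(y_k)\ge1$. Passing to a subsequence, we may assume that the $n_k$ are positive and strictly increasing and that $y_{k+1}\le y_k/2$. Set $v=t_{n_k}^s/y_k$ on $(R_{n_{k-1}},R_{n_k}]$, and extend it by a constant to the initial interval. Then $v$ is nondecreasing, and
\[
 y_k\le\gamma_n\le C_3y_k\qquad(n_{k-1}<n\le n_k).
\]
For every $\sigma>0$ and all large $k$, we have $t_{n_k}^sh(\sigma\gamma_{n_k})\ge1/2$. Hence \eqref{eq:testA} holds. On the other hand, \eqref{eq:Lambda-bounds} gives $\Lambda_s(y_k)\ge cN_k^s/h(y_k)$, so
\[
 \sum_n\frac{t_n^s}{\Lambda_s(\gamma_n/C_3)}\le C\sum_kN_k^{-s}<\infty.
\]
By the last assertion of Proposition~\ref{prop:existence}, $v$ is not a Liouville bound.
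\end{proof}

\end{document}
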